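# Hereditary D-spaces beyond Lindelöf Σ: function spaces, Sorgenfrey powers and unions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All spaces are Tychonoff, and all new results are proved in ZFC. A *neighborhood assignment* on $Y$ gives each $y\in Y$ an open set $N(y)\ni y$. Write $N(D)=\bigcup_{d\in D}N(d)$. The space $Y$ is a *D-space* if for every such $N$ there is a closed discrete $D$ with $N(D)=Y$. Put $C_{p,0}(X)=X$ and $C_{p,n+1}(X)=C_p(C_{p,n}(X))$.

### Previous results

Buzyakova [Bu] proved that $C_p(X)$ is hereditarily D for compact $X$. Gruenhage [G1] extended this to Lindelöf Σ-spaces. By a separate argument he showed that Corson compacta are hereditarily D.

Tkachuk [Tk] showed that $C_p(X)$ is *monotonically monolithic* when $X$ is Lindelöf Σ, and that monotonically monolithic spaces are hereditarily D. Peng [Pe] gave a weaker condition that implies D. Rojas-Hernández and Tamariz-Mascarúa [RT] characterized the $X$ for which $C_p(X)$ is monotonically monolithic: they are the *monotonically stable* spaces. This is the most general extension of Gruenhage's theorem that I know of.

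That method has a known limit. Gruenhage [G2] found a Corson compactum $K_0$ that is not monotonically monolithic, so neither is $C_pC_p(K_0)\supseteq K_0$. For Corson compact $K$, Rojas-Hernández [R] proved that the spaces $C_{p,n}(K)$ are Lindelöf D-spaces, but this does not cover their non-closed subspaces.

### New results

**Theorem A.** *Let $T$ be a Lindelöf Σ-space, $K$ a Corson compactum, and $X$ a continuous image of a closed subspace of $T\times C_p(K)$. Then $C_p(X)$ is hereditarily a D-space. So is $C_{p,2n+1}(X)$ for every $n$.*

Gruenhage's theorem is the case $X=T$. The case $X=C_p(K_0)$ shows that Theorem A goes beyond monotone stability.

The proof introduces a class of hereditarily D spaces, which I call *Corson-monolithic*. It contains all monotonically monolithic spaces and all Corson compacta, and it is closed under subspaces and under $C_pC_p$. Thus the resulting criterion (Theorem 2.3) strictly extends Tkachuk's, and it contains both results of [G1] quoted above.

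**Corollary.**

1. *If $K$ is Corson compact, then every $C_{p,n}(K)$ is hereditarily D.*
2. *A Valdivia compactum $K$ is Corson compact if and only if $C_pC_p(K)$ is hereditarily D.*
3. *If $X$ is a weakly closed subset of a weakly Lindelöf determined Banach space $E$, with the weak topology, then $C_p(X)$ is hereditarily D.*
4. *Baturov's theorem extends to every $X$ in Theorem A: extent equals Lindelöf degree for all subspaces of $C_p(X)$.*

*Proof.* For (1), take $X=K$ and $X=C_p(K)$, and recall that $K$ embeds in $C_pC_p(K)$. For (2), a Valdivia compactum that is not Corson contains $[0,\omega_1]$ by [DG], and $\omega_1$ is not D. For (3), the dual ball $K$ of $E$ is Corson compact in the weak* topology, and $(E,\text{weak})$ is closed in $C_p(K)$. For (4), the equality holds in every D-space. ∎

I also prove two complementary theorems. Let $\mathbb S$ be the Sorgenfrey line. Van Douwen and Pfeffer [vDP] asked in 1979 whether subspaces of finite and countable powers of $\mathbb S$ are D. De Caux [dC] proved this for subspaces of finite powers, and Patrakeev [Pa] for $\mathbb S^\omega$ itself. The next theorem settles the remaining case.

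**Theorem B.** *Every subspace of $\mathbb S^\omega$ is a D-space.*

Arhangel'skii asked whether a union of two D-spaces is D; see [G1, §4]. Soukup and Szeptycki [SS] gave a Hausdorff counterexample under $\diamondsuit$. To my knowledge, the following is the first counterexample in ZFC.

**Theorem C.** *There is a separable, first countable, zero-dimensional space $G$ that is the union of two hereditarily D subspaces but is not D. Moreover, $G$ embeds in $C_p(X)$ for some $X\subseteq\mathbb S$.*

In particular, the hypothesis of Theorem A cannot be replaced by "$X$ is hereditarily Lindelöf, hereditarily separable and first countable".

## 2. Corson-monolithic spaces

An *operator* on a set $Y$ is a map $\Phi$, defined on the subsets of $Y$, such that $\Phi(F)$ is countable for finite $F$ and
$$\Phi(A)=\bigcup\{\Phi(F):F\subseteq A\text{ finite}\}\quad\text{for all }A\subseteq Y.$$
A space is monotonically monolithic exactly when it has an operator $\Phi$ such that $\Phi(A)$ contains a network at each point of $\overline A$ (see [G2]). We replace each member of this network by a structured, possibly uncountable, family of sets.

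An indexed family $(C_i)_{i\in I}$ is *sparse* if every uncountable subset of $I$ contains a nonempty finite $s$ with $\bigcap_{i\in s}C_i=\emptyset$. Sparseness is preserved by taking preimages, and by joining finitely many families over the disjoint union of their index sets.

A *chart* $\chi$ on $Y$ consists of a set $W$, an arbitrary map $\pi:W\to Y$, and a sparse family $(C_i)_{i\in I}$ of subsets of $W$. Its *cells* are the sets
$$\chi[s]=\pi\Big(W\setminus\bigcup_{i\in s}C_i\Big),\qquad s\subseteq I\text{ finite}.$$

**Definition.** $Y$ is *Corson-monolithic* if there is an operator $\mathcal K$ on $Y$, whose values are sets of charts, with the following property. Whenever $y\in\overline A$ and $U\ni y$ is open, some cell $P$ of a chart in $\mathcal K(A)$ satisfies $y\in P\subseteq U$.

We use three elementary facts.

* Monotonically monolithic spaces are Corson-monolithic: use charts with $I=\emptyset$.
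* The property passes to a subspace $Y'$: restrict each chart to $\pi^{-1}(Y')$.
* It suffices to check the definition for $U$ in a subbase. Indeed, two charts $\chi,\chi'$ give a chart on $\{(w,w'):\pi(w)=\pi'(w')\}$ by pulling back both sparse families. Its cells are the sets $\chi[s]\cap\chi'[s']$, and we may close each $\mathcal K(A)$ under this operation.

Let $\Sigma(\Gamma)$ be the set of points of $\mathbb R^\Gamma$ with countable support. The Corson compacta are, up to homeomorphism, the compact sets $K\subseteq\Sigma(\Gamma)$. For $\Delta\subseteq\Gamma$, a *$\Delta$-box* in $K$ is a set
$$\{y\in K:y(\gamma)\in J_\gamma\text{ for all }\gamma\in t\},$$
where $t\subseteq\Delta$ is finite and the $J_\gamma$ are rational open intervals. Write $\operatorname{supp}A$ for the union of the supports of the points of $A$.

**Lemma 2.1.** *Every compact $K\subseteq\Sigma(\Gamma)$ is Corson-monolithic.*

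*Proof.* The closed sets $C_{\gamma,m}=\{y\in K:|y(\gamma)|\ge1/m\}$, for $\gamma\in\Gamma$ and $m\ge1$, form a sparse family. Otherwise compactness would give a point with uncountable support.

Let $\mathcal K(A)$ consist of the charts in which $W$ is a $(\operatorname{supp}A)$-box, $\pi$ is the inclusion, and the family is $(W\cap C_{\gamma,m})$. A point $y\in\overline A$ vanishes off $\operatorname{supp}A$. It therefore has a neighborhood base of sets
$$W\cap\{z:|z(\gamma)|<1/m\text{ for all }\gamma\in t\},$$
with $W$ as above and $t\subseteq\Gamma\setminus\operatorname{supp}A$ finite. These sets are cells. ∎

The next two proofs combine the Δ-system idea of [G1, Theorem 3.4] with the induction of [G1, Proposition 2.3]. The latter builds on the sticky sets of Fleissner and Stanley.

Fix a neighborhood assignment $N$ on $Y$. Given a chart $\chi$ and $F\subseteq Y$, call a finite index set $s$ *$F$-good* if $\chi[s]\subseteq N(E)$ for some finite $E\subseteq F$.

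**Lemma 2.2.** *For fixed $\chi$ and $F$, there are only countably many inclusion-minimal $F$-good sets.*

*Proof.* Otherwise there is an uncountable Δ-system $(s_\xi)$ of distinct minimal $F$-good sets, with root $R$. The sets $s_\xi\setminus R$ are nonempty and pairwise disjoint. Put $L_\xi=\bigcup\{C_i:i\in s_\xi\setminus R\}$.

If the $L_\xi$ had the finite intersection property, an ultrafilter containing them would contain $C_i$ for uncountably many $i$. This contradicts sparseness. Hence $L_{\xi_1}\cap\dots\cap L_{\xi_m}=\emptyset$ for some $\xi_1,\dots,\xi_m$, and then
$$\chi[R]=\chi[s_{\xi_1}]\cup\dots\cup\chi[s_{\xi_m}].$$
So $R$ is $F$-good, contradicting minimality. ∎

**Theorem 2.3.** *Every Corson-monolithic space is hereditarily D.*

*Proof.* Since the property is hereditary, it suffices to show that such a space $Y$ is D. Fix $N$, and put
$$A^*=\{y:y\in\chi[s]\subseteq N(y)\text{ for some }\chi\in\mathcal K(A)\text{ and some }s\}.$$
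Then $\overline A\subseteq A^*$, and $A^*$ is the union of the sets $B^*$ over finite $B\subseteq A$. We prove the following by induction on $|A|$. The case $A=F=Y$ gives the theorem.

> For every $A\subseteq Y$ and closed $F\subseteq Y$, there is a closed discrete $D\subseteq F$ with $|D|\le|A|+\omega$ and $F\cap(A\cup D)^*\subseteq N(D)$.

*Countable $A$.* We choose finite sets $E_k\subseteq F_k:=F\setminus N(E_{<k})$, where $E_{<k}=\bigcup_{j<k}E_j$.

At stage $k$, add to a list all pairs $(\chi,s)$ such that $\chi\in\mathcal K(A\cup E_{<k})$ and $s$ is a minimal $F_k$-good set for $\chi$. By Lemma 2.2 there are countably many. Inspect at most one listed pair at each stage, with bookkeeping that ensures every listed pair is eventually inspected. If $(\chi,s)$ is inspected at stage $k$ and $s$ is $F_k$-good, let $E_k$ witness this. Otherwise let $E_k=\emptyset$. Put $D=\bigcup_kE_k$.

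Suppose $y\in(F\cap(A\cup D)^*)\setminus N(D)$. Take $\chi\in\mathcal K(A\cup D)$ and $s$ with $y\in\chi[s]\subseteq N(y)$. Since $y\in F_k$, the set $s$ is $F_k$-good for every $k$. As $s$ is finite, some $t\subseteq s$ is a minimal $F_k$-good set for infinitely many $k$. So $(\chi,t)$ gets listed. The $F_k$ decrease, so $t$ is $F_k$-good for every $k$, including the stage at which $(\chi,t)$ is inspected. Hence $y\in\chi[s]\subseteq\chi[t]\subseteq N(D)$, a contradiction.

In particular $\overline D\subseteq F\cap D^*\subseteq N(D)$. Each $N(E_k)$ meets $D$ in a finite set, so $D$ is closed discrete.

*Uncountable $A$.* Write $A=\{a_\alpha:\alpha<\kappa\}$, where $\kappa=|A|$. Obtain $D_\alpha$ recursively by applying the induction hypothesis to the set $\{a_\beta:\beta\le\alpha\}\cup D_{<\alpha}$ and the closed set $F\setminus N(D_{<\alpha})$. This is legitimate because, inductively, $|D_\beta|\le|\beta|+\omega$ for $\beta<\alpha$. Put $D=D_{<\kappa}$.

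Since $*$ is determined by finite sets, we get $F\cap(A\cup D)^*\subseteq N(D)$, and also $F\cap(D_{<\alpha})^*\subseteq N(D_{<\alpha})$ for $0<\alpha\le\kappa$. Thus $\overline{D_{<\alpha}}\subseteq N(D_{<\alpha})$ for all $\alpha\le\kappa$.

Given $y\in\overline D$, let $\alpha$ be least with $y\in N(D_\alpha)$. Then $N(D_\alpha)\setminus\overline{D_{<\alpha}}$ is a neighborhood of $y$ that meets $D$ only inside $D_\alpha$. So $D$ is closed discrete. ∎

## 3. Function spaces

Suppose a map $x\mapsto h_x$ from a space $X$ to $C(Y)$ is given. For $V\subseteq X$, a tuple $\bar y\in Y^n$, and a tuple $\bar J$ of $n$ rational open intervals, put
$$V(\bar y,\bar J)=\{x\in V:h_x(y_i)\in J_i\text{ for }1\le i\le n\}.$$

**Lemma 3.1 (transfer).** *Let $Y$ be Corson-monolithic. Suppose there are operators $S,\mathcal V$ on $C_p(X)$, with $S(A)\subseteq Y$ and $\mathcal V(A)\subseteq\mathcal P(X)$, that satisfy the following condition.*

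*Whenever $f\in\overline A$, $x\in X$, and $B\ni f(x)$ is a rational open interval, there are $V\in\mathcal V(A)$, a finite tuple $\bar y$ from $\overline{S(A)}$, and a tuple $\bar J$ such that*
$$x\in V(\bar y,\bar J)\subseteq f^{-1}(B).$$

*Then $C_p(X)$ is Corson-monolithic.*

*Proof.* Let $\mathcal K$ be the operator for $Y$. Take $V\in\mathcal V(A)$, rational open intervals $B,J_1,\dots,J_n$, and charts $\chi_1,\dots,\chi_n\in\mathcal K(S(A))$, with maps $\pi_i:W_i\to Y$. These data define a chart on $C_p(X)$. Its underlying set is
$$W=\Big\{(g,w_1,\dots,w_n)\in C(X)\times\prod_iW_i:\ g\big(V((\pi_iw_i)_i,\bar J)\big)\subseteq B\Big\}.$$
Its map is the projection to $g$, and its sparse family consists of the pullbacks of the families of the $\chi_i$. Its cells are the sets
$$\Big\{g:\ g\big(V(\bar z,\bar J)\big)\subseteq B\text{ for some }\bar z\in\prod_i\chi_i[s_i]\Big\}.\tag{3.1}$$
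Assigning all these charts to $A$ defines an operator.

Let $f\in\overline A$, and consider a subbasic neighborhood $\{g:g(x)\in B\}$ of $f$. Take $V,\bar y,\bar J$ as in the hypothesis. Since $h_x$ is continuous and $y_i\in\overline{S(A)}$, there are $\chi_i\in\mathcal K(S(A))$ and $s_i$ with
$$y_i\in\chi_i[s_i]\subseteq h_x^{-1}(J_i).$$
The cell (3.1) contains $f$, as witnessed by $\bar y$. For every $\bar z\in\prod_i\chi_i[s_i]$ we have $x\in V(\bar z,\bar J)$. Hence every $g$ in the cell satisfies $g(x)\in B$. ∎

**Proposition 3.2.** *If $Y$ is Corson-monolithic, so is $C_pC_p(Y)$.*

*Proof.* We use two standard facts [A, Chapter 0]. Every continuous $a:C_p(Y)\to\mathbb R$ depends only on the coordinates in some countable $S_a\subseteq Y$. For closed $Z\subseteq Y$, the restriction map $C_p(Y)\to C_p(Z)$ is open onto its image.

Take $X=C_p(Y)$, $h_x=x$, $S(A)=\bigcup_{a\in A}S_a$ and $\mathcal V(A)=\{X\}$. Let $Z=\overline{S(A)}$. Every $a\in A$, and therefore every $f\in\overline A$, is constant on the fibers of restriction to $Z$. By openness, $f^{-1}(B)$ is a union of basic open sets that involve only points of $Z$. So Lemma 3.1 applies. ∎

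Now fix a compact $K\subseteq\Sigma(\Gamma)$, and a point $p_W$ in each nonempty $\Gamma$-box $W$. For $\Delta\subseteq\Gamma$, let $P(\Delta)$ be the set of points $p_W$ with $W$ a nonempty $\Delta$-box, and let $r_\Delta(y)=y\cdot1_\Delta$. The next lemma is a closing-off argument of the kind used by Gul'ko and by Bandlow [Ba].

**Lemma 3.3.** *Let $Z$ be second countable and $H\subseteq Z\times C_p(K)$. There is an operator $\varphi_H$ on $\Gamma$, whose values are subsets of $\Gamma$, such that $\varphi_H(\Delta)\subseteq\Delta$ implies:*

*(a) $r_\Delta(K)\subseteq\overline{P(\Delta)}\subseteq K$;*

*(b) $(z,h\circ r_\Delta)\in\overline H$ for every $(z,h)\in H$.*

*Proof.* Fix a countable base of $Z$. Consider tuples $\theta=(O,W_1,\dots,W_n,J_1,\dots,J_n)$, where $O$ is a basic open set of $Z$, the $W_i$ are boxes, and the $J_i$ are rational open intervals. Let $\mathcal S_\theta$ be the family of finite $t\subseteq\Gamma$ for which some $(z',h')\in H$ satisfies
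$$z'\in O,\qquad h'(y)\in J_i\ \text{ whenever }1\le i\le n,\ y\in W_i\text{ and }y|t=0.$$
If some countable subset of $\Gamma$ meets every member of $\mathcal S_\theta$, let $T_\theta$ be such a set. Otherwise let $T_\theta=\emptyset$.

Define $\varphi_H(\Delta)$ as the union of $\operatorname{supp}P(\Delta)$ and all $T_\theta$ for which the $W_i$ are $\Delta$-boxes. Suppose $\varphi_H(\Delta)\subseteq\Delta$, and write $r=r_\Delta$.

(a) Let $y\in K$, let $t\subseteq\Gamma$ be finite, and let $\varepsilon>0$. Take a box $W\ni y$ on the coordinates $t\cap\Delta$, with intervals shorter than $\varepsilon$. Then $p_W$ is within $\varepsilon$ of $r(y)$ on $t\cap\Delta$, and both points vanish off $\Delta$. So $r(y)\in\overline{P(\Delta)}$, and this closure lies in the compact set $K$.

(b) By (a), $h\circ r\in C(K)$. A basic neighborhood of $(z,h\circ r)$ is given by $O\ni z$, points $y_1,\dots,y_n\in K$, and intervals $J_i\ni h(r(y_i))$. By continuity of $h$, there are $\Delta$-boxes $W_i\ni r(y_i)$ and a finite $t\subseteq\Gamma\setminus\Delta$ such that $h(y)\in J_i$ whenever $y\in W_i$ and $y|t=0$.

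For the resulting $\theta$, the set $t$ belongs to $\mathcal S_\theta$ and misses $T_\theta\subseteq\Delta$. Hence no countable set meets every member of $\mathcal S_\theta$. In particular, some $t'\in\mathcal S_\theta$ misses the supports of $y_1,\dots,y_n$. Also $y_i\in W_i$, since $y_i$ and $r(y_i)$ agree on $\Delta$. So a witness $(z',h')\in H$ for $t'$ lies in the given neighborhood. ∎

### Proof of Theorem A

By Theorem 2.3 and Proposition 3.2, it suffices to show that $C_p(X)$ is Corson-monolithic.

A Lindelöf Σ-space is a continuous image of a closed subspace of some $L\times M$, with $L$ compact and $M$ second countable. A continuous surjection $X'\to X$ induces an embedding of $C_p(X)$ in $C_p(X')$. We may therefore assume that $X$ is closed in $L\times M\times C_p(K)$. Write its points as $x=(l_x,m_x,h_x)$.

For $A\subseteq C_p(X)$, define
$$q_A:X\to\mathbb R^A\times M\times C_p(K),\qquad q_A(x)=\big((a(x))_{a\in A},m_x,h_x\big).$$
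This map is closed. Indeed, the graph of $x\mapsto(a(x))_{a\in A}$ is a closed copy of $X$ in $\mathbb R^A\times L\times M\times C_p(K)$, and projection along the compact factor $L$ is closed. In particular $H_A=q_A(X)$ is closed.

For finite $F\subseteq C_p(X)$, apply Lemma 3.3 to $H_F$, with $Z=\mathbb R^F\times M$. Let $\Delta(A)$ be the least subset of $\Gamma$ closed under $\varphi_{H_F}$ for all finite $F\subseteq A$. Each $\Delta(F)$ is countable, and the directed union of these sets is closed under all the relevant $\varphi_{H_F}$. So $A\mapsto\Delta(A)$ is an operator.

Put $S(A)=P(\Delta(A))$. Let $\mathcal V(A)$ consist of the sets
$$\{x\in X:m_x\in O\text{ and }a(x)\in B_a\text{ for all }a\in F\},$$
where $F\subseteq A$ is finite, the $B_a$ are rational open intervals, and $O$ belongs to a fixed countable base of $M$. Both $S$ and $\mathcal V$ are operators. We verify the hypothesis of Lemma 3.1 with $Y=K$.

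Fix $A$. Put $r=r_{\Delta(A)}$ and $\rho(u,m,h)=(u,m,h\circ r)$. A basic neighborhood of $\rho(q_A(x))$ involves only a finite set $F$ of coordinates from $A$. By Lemma 3.3(b) for $H_F$, it meets $H_A$. Since $H_A$ is closed, $\rho(H_A)\subseteq H_A$.

Let $f\in\overline A$. If $a(x)=a(x')$ for all $a\in A$, then $f(x)=f(x')$. Thus $f=g\circ q_A$, where $g:H_A\to\mathbb R$ depends only on the $\mathbb R^A$-coordinate. The function $g$ is continuous because $q_A$ is closed. Since $\rho$ preserves that coordinate,
$$f(x)=g\big((a(x))_{a\in A},\,m_x,\,h_x\circ r\big)\qquad\text{for all }x\in X.$$

Suppose $f(x)\in B$. Continuity of $g$ at $\rho(q_A(x))$ gives $V\in\mathcal V(A)$, points $z_1,\dots,z_n\in K$, and intervals $\bar J$ such that
$$x\in V\big((r(z_i))_i,\bar J\big)\subseteq f^{-1}(B).$$
By Lemma 3.3(a), each $r(z_i)$ lies in $\overline{S(A)}$. Lemmas 2.1 and 3.1 finish the proof. ∎

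## 4. Proof of Theorem B

The line $\mathbb S$ embeds in its subspace $[0,1)$. So let $\emptyset\ne Y\subseteq[0,1)^\omega$, with the Sorgenfrey product topology, and let $N$ be a neighborhood assignment on $Y$.

Write $x\le_ny$ if $x_i\le y_i$ for all $i<n$. For $J\subseteq n$, with $n$ understood, write $x<_Jy$ if $x_i<y_i$ for $i\in J$ and $x_i=y_i$ for $i\in n\setminus J$. Note that $x<_\emptyset x$. Inequalities between vectors, strict or not, are meant in every coordinate.

The *$n$-cubes* are the classes of points of $Y$ with the same value of $(\lfloor2^ny_i\rfloor)_{i<n}$. They form a finite clopen partition of $Y$. Let $T_n$ be the set of $y$ such that $N(y)$ contains every $z$ in the $n$-cube of $y$ with $y\le_nz$. Then $Y=\bigcup_{n\ge1}T_n$.

We make a sequence of $\omega$ *moves*. A move chooses a closed discrete set $E$ of points not yet deleted, and then *deletes* an open subset of $N(E)$. It suffices to ensure that every point is eventually deleted. In that case the union $D$ of the chosen sets satisfies $N(D)=Y$. It is closed discrete, because a deleted open set misses all sets chosen later.

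There are two kinds of moves. A *step* deletes some points and *reserves* others. Reserved points are deleted later, by *services*. We maintain a nondecreasing level $n$ and an increasing finite family $\mathcal C$ of closed sets, which includes the $n$-cubes. An *atom* is a class of points that lie in exactly the same members of $\mathcal C$. A point is *active* if it lies in $T_n$ and is neither deleted nor reserved.

### A step

The input is a set $J\subseteq n$ and an atom $P$ whose set $A$ of active points satisfies
$$\text{there are no }x,y\in A\text{ and }J\subsetneq J'\subseteq n\text{ with }x<_{J'}y.\tag{$*$}$$
Using the current $n$ and $\mathcal C$, define the open sets
$$M(y)=\{z\in N(y):y\le_nz\}\setminus\bigcup\{C\in\mathcal C:y\notin C\},$$
$$\Omega=Y\setminus\bigcup\{C\in\mathcal C:C\cap P=\emptyset\}.$$
Since $\Omega$ lies in a single $n$-cube and $A\subseteq T_n$,
$$M(a)=\{z\in\Omega:a\le_nz\}\qquad\text{for }a\in A.\tag{4.1}$$

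Write $z'=z|J$ and $z''=z|(n\setminus J)$. For $c\in\mathbb R^{n\setminus J}$, put
$$B_c=\{b\in A:b''=c\text{ and }b<_Jy\text{ for some }y\in A\},\qquad L_c=\overline{B_c}.$$
Closures are taken in $Y$. We have $z''=c$ on $L_c$. No point of $L_c$ has been deleted, since the deleted set is open.

**Claim 1.** *If $z\in L_c$, $b\in B_e$ and $z\le_nb$, then $c=e$. Moreover, the family $(L_c)$ is discrete.*

*Proof.* Take $y\in A$ with $b<_Jy$. Then $z'<y'$, so some $a\in B_c$ has $a'<y'$. Also $a''=c\le e=y''$. If $c\ne e$, this contradicts $(*)$.

The $L_c$ are disjoint and closed. If they were not locally finite, a sequence $b_k\in B_{c_k}$ with distinct $c_k$ would converge to some $z\in Y$. Passing to a subsequence, we may assume $z<_Ib_k$ for all $k$, with $I\subseteq n$ fixed. Then $b_k\le_nb_0$ for large $k$, contradicting the first assertion. ∎

For $E\subseteq L_c$, let $U_c(E)$ be the Euclidean closure of
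$$\{p\in\mathbb R^J:p\ge b'\text{ for some }b\in B_c\setminus M(E)\}.$$
This set is upward closed, and it decreases as $E$ grows.

**Claim 2.** *There is a closed discrete $E_c\subseteq L_c$ such that, with $U_c=U_c(E_c)$ and $C_c=\{z\in L_c:z'\in U_c\}$,*
$$U_c(E_c\cup E)=U_c\quad\text{for every closed discrete }E\subseteq C_c.$$

*Proof.* Given $D_\beta$ for $\beta<\alpha$, put $U^\alpha=U_c(D_{<\alpha})$. Suppose some closed discrete $E\subseteq\{z\in L_c:z'\in U^\alpha\}$ has
$$U:=U_c(D_{<\alpha}\cup E)\ne U^\alpha.$$
Put $D_\alpha=\{z\in E:z'\notin U\}$. Since $U$ is upward closed, every $b\in M(E\setminus D_\alpha)$ has $b'\in U$. Hence $U^{\alpha+1}=U$, and $D_\alpha$ projects into $U^\alpha\setminus U^{\alpha+1}$.

The sets $U^\alpha$ strictly decrease, so at some ordinal $\lambda$ no such $E$ exists. Put $E_c=D_{<\lambda}$. It remains to see that $E_c$ is closed discrete.

Let $z\in Y$. If $z'\in U^\lambda$, its neighborhood $\{w:w'\ge z'\}$ misses $E_c$. Otherwise let $\gamma$ be least with $z'\notin U^\gamma$. The neighborhood $\{w:w'\ge z',\ w'\notin U^\gamma\}$ can meet $D_\alpha$ only if $\alpha+1=\gamma$. ∎

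The step consists of three actions.

* Choose $\bigcup_cE_c$, which is closed discrete by Claim 1, and delete $M(\bigcup_cE_c)$.
* Add the closed set $C=\bigcup_cC_c$ to $\mathcal C$.
* For each $r\in\mathbb Q^J$, reserve the open set
$$O_r=\bigcup_{c:\ r\in\operatorname{int}U_c}\{z\in\Omega:z'\ge r,\ z''\ge c\},$$
where the interior is Euclidean.

**Claim 3.** *After the step, no active $a,y\in P$ satisfy $a<_Jy$.*

*Proof.* Otherwise $a\in B_c\setminus M(E_c)$ for $c=a''$. A rational $r$ with $a'<r<y'$ lies in $\operatorname{int}U_c$. So $y\in O_r$ has been reserved. ∎

### A service

A service for a past step and a vector $r\in\mathbb Q^J$ uses the data of that step. For each $c$ with $r\in\operatorname{int}U_c$, it chooses an undeleted $b_c\in B_c$ with $b_c'\le r$. It then deletes $O_r$. The chosen set is closed discrete by Claim 1, and $O_r\subseteq\bigcup_cM(b_c)$ by (4.1). So this is a legal move, provided the points $b_c$ exist.

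**Claim 4.** *The points $b_c$ exist at every time after the step.*

*Proof.* By Claim 1, the step itself deletes no point of $B_c\setminus M(E_c)$. Note that $B_c\setminus M(E_c)\subseteq C_c$. Consider a subsequent move, with chosen set $E$.

* A service for an earlier step deletes only points reserved before our step. It deletes no point of $A$.
* A service for our step has $E\subseteq C$, and deletes a subset of $M(E)$.
* A later step, or a service for it, deletes a subset of $\widetilde M(E)$, where $\widetilde M$ is the assignment of that later step. We have $\widetilde M(d)\subseteq M(d)$ for all $d$, and $\widetilde M(d)\cap C=\emptyset$ for $d\notin C$.

In each case, the points of $B_c\setminus M(E_c)$ deleted by the move lie in $M(E\cap C)$. By Claim 1 they lie in $M(E\cap C_c)$.

Only finitely many moves have been made. So there is a closed discrete $\widetilde E\subseteq C_c$ such that no point of $B_c\setminus M(E_c\cup\widetilde E)$ has been deleted. By Claim 2, $U_c(E_c\cup\widetilde E)=U_c$. Since $r\in\operatorname{int}U_c$, the Euclidean open set $\{p:p<r\}$ meets $U_c$. Hence some $b\in B_c\setminus M(E_c\cup\widetilde E)$ has $b'<r$. ∎

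### The schedule

For $n=1,2,\dots$, add the $n$-cubes to $\mathcal C$, and go through the sets $J\subseteq n$ in order of nonincreasing size. For each $J$, list the current atoms in order of nonincreasing number of members of $\mathcal C$ containing them. Perform one step for each listed atom, in that order.

These steps are legitimate. The set $C$ added for $P$ lies in $\overline P$, hence in every member of $\mathcal C$ that contains $P$. An atom listed after $P$ misses one of those members. So it misses $C$, and is still an atom when its turn comes. Condition $(*)$ follows from Claim 3 for the larger sets $J'$, because within a level the atoms and the set of active points only shrink.

After the steps for $J=\emptyset$, Claim 3 shows that every point of $T_n$ is deleted or reserved.

Finally, insert one service after each step. There are countably many pairs consisting of a step and a rational vector, so bookkeeping ensures that each pair is eventually served. Then every reserved point is eventually deleted, and hence so is every point of $Y$. ∎

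## 5. Proof of Theorem C

### The space

Let $\Lambda=\{a_k,u_k:k\in\omega\}$ be an alphabet of distinct letters, and put $G=\Lambda^{<\omega}\cup\Lambda^\omega$. Call the infinite words *branches*. For a finite word $\sigma$, let
$$[\sigma]=\{y\in G:\sigma\subseteq y\},\qquad B_m(\sigma)=\{\sigma\}\cup\bigcup_{k\ge m}[\sigma a_k].$$
These sets form a countable clopen base of a Hausdorff topology $\tau_0$. The sets $B_m(\sigma)$ form a local base at $\sigma$, and the sets $[x|n]$ form one at a branch $x$.

Define
$$R(\sigma,a_k)=[\sigma u_k],\qquad R(\sigma,u_j)=B_{j+1}(\sigma).$$
For a branch $x$, put $R_n(x)=R(x|n,x(n))$. This is a $\tau_0$-clopen subset of $[x|n]\setminus[x|(n+1)]$.

Let $U$ be the set of branches with infinitely many $u$-letters, and let $A=\Lambda^\omega\setminus U$. Let $I(x)$ be the set of positions of the $u$-letters of $x$ if $x\in U$, and of its $a$-letters if $x\in A$. In both cases $I(x)$ is infinite. Put
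$$N(\sigma)=B_0(\sigma),\qquad N(x)=\{x\}\cup\bigcup_{n\in I(x)}R_n(x).$$
Each $N(x)$ is $\tau_0$-closed, and $N(x)\setminus\{x\}$ is $\tau_0$-open.

Give $G$ the topology generated by $\tau_0$ and the sets $N(x)$. The clopen sets $B_m(\sigma)$ and $N(x)\cap[x|n]$ form local bases at $\sigma$ and $x$. So $G$ is Hausdorff, zero-dimensional and first countable, and $\Lambda^{<\omega}$ is dense in it.

### $G$ is not D

Suppose $D$ is closed discrete and $N(D)=G$. Call a finite word $\sigma$ *free* if $N(d)\cap[\sigma]=\emptyset$ for all $d\in D\setminus[\sigma]$. The empty word is free. For every letter $\mu$ and every $d\in[\sigma\mu]$,
$$N(d)\cap[\sigma]\subseteq[\sigma\mu]\cup R(\sigma,\mu).\tag{5.1}$$
We show that for each free $\sigma$ there is a letter $\lambda$ such that $\sigma\lambda$ is free and $R(\sigma,\lambda)$ meets $D$.

*Case 1: $\sigma\in D$.* Since $D$ is discrete, $D\cap[\sigma a_k]=\emptyset$ for some $k$. The set $N(\sigma)$ misses $[\sigma u_k]$, and $R(\sigma,\mu)$ meets $[\sigma u_k]$ only for $\mu=a_k$. By (5.1), $\sigma u_k$ is free. Also $\sigma\in R(\sigma,u_k)\cap D$.

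*Case 2: $\sigma\notin D$.* Some $d\in D$ has $\sigma\in N(d)$. By freeness and (5.1), $d\in[\sigma u_j]$ for some $j$. Take the least $j$ with $D\cap[\sigma u_j]\ne\emptyset$. The set $R(\sigma,\mu)$ meets $[\sigma a_j]$ only for $\mu=u_i$ with $i<j$. So $\sigma a_j$ is free, and $R(\sigma,a_j)=[\sigma u_j]$ meets $D$.

Iterating gives a branch $x$ such that every $R_n(x)$ meets $D$. Since $I(x)$ is infinite, $x$ is a limit point of $D$. This is a contradiction.

### $G\setminus U$ is hereditarily D

A countable union of closed D-subspaces is D: cover them one at a time, choosing points outside the neighborhoods already used. In particular, countable spaces are D.

Let $F_n$ be the closed set of words with no $u$-letter at any position $\ge n$. Then $G\setminus U=\bigcup_nF_n$. Each branch $x\in F_n$ is isolated in $F_n$, by the neighborhood $N(x)\cap[x|n]$. So every subspace of $F_n$ consists of a countable closed set together with isolated points. Such a space is D: after the countable closed set is covered, the uncovered remainder is closed discrete. Hence every subspace of $G\setminus U$ is D.

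### $U$ is hereditarily D

Order $\Lambda$ in two ways:
$$a_0<_1u_0<_1a_1<_1u_1<_1\cdots,\qquad\cdots<_2u_1<_2u_0<_2\cdots<_2a_1<_2a_0.$$
Both $\lambda<_1\mu$ and $\lambda<_2\mu$ hold exactly when $\lambda=u_j$ and $\mu=a_k$ with $k>j$.

For $i=1,2$, there is a map $\psi_i:\Lambda^\omega\to\mathbb R$ that is continuous for the product topology and strictly increasing for the lexicographic order induced by $<_i$. To construct it, represent the letters by disjoint nondegenerate closed subintervals of $[0,1]$, of length at most $1/2$ and placed in the order $<_i$, and iterate affinely.

For $x\in U$ we then have
$$N(x)\cap U=\{y\in U:\psi_1(y)\ge\psi_1(x)\text{ and }\psi_2(y)\ge\psi_2(x)\}.$$
Thus $x\mapsto(x,\psi_1(x),\psi_2(x))$ embeds $U$ in $\Lambda^\omega\times\mathbb S^2$, where $\Lambda^\omega$ has the product topology. This product embeds in $\mathbb S^\omega$, so Theorem B applies.

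### The embedding in $C_p(X)$

Now order the letters by $\cdots<a_1<a_0<u_0<u_1<\cdots$. Order $G$ lexicographically, with each word preceding its proper extensions. For a branch $x$, the sets $\{y:y<x\}$ and $\{y:y>x\}$ are $\tau_0$-open. Hence
$$N^-(x)=N(x)\cup\{y:y<x\},\qquad N^+(x)=N(x)\cup\{y:y>x\}$$
are clopen in $G$, and their intersection is $N(x)$.

Identify $\Lambda^\omega\cong\mathbb Z^\omega$ with the irrationals, preserving the order and the product topology. Fix $y\in G$, and let $x$ range over one of the sets $A$ and $U$. The truth value of "$y\in N^\pm(x)$" is locally constant at every $x\ne y$, because it is determined by any $x|n$ with $y\notin[x|n]$. Moreover, $y\in N^-(x)$ for all $x\ge y$, and $y\in N^+(x)$ for all $x\le y$. So the truth value is right-continuous in $x$ for $N^-$, and left-continuous for $N^+$.

Let $X$ be the topological sum of the following five spaces:

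* $A$ and $U$ with the right Sorgenfrey topology, indexing the sets $N^-(x)$;
* $A$ and $U$ with the left Sorgenfrey topology, indexing the sets $N^+(x)$;
* a countable discrete space, indexing the base of $\tau_0$.

Each summand embeds in a bounded clopen interval of $\mathbb S$, so $X$ embeds in $\mathbb S$.

For $y\in G$, let $f_y(\xi)=1$ if $y$ lies in the set indexed by $\xi\in X$, and let $f_y(\xi)=0$ otherwise. We have shown that $f_y$ is continuous. The indexed sets are clopen and generate the topology of $G$. Hence $y\mapsto f_y$ embeds $G$ in $C_p(X)$. ∎
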